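\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\fin}{\operatorname{fin}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Brauer-Thrall I for Constructible Subcategories]{An Elementary Proof of Brauer-Thrall I\\ for Constructible Subcategories}
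\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G60, 16D70}
\keywords{Brauer-Thrall conjectures, constructible subcategories, Harada-Sai lemma, self-extensions}

\begin{abstract}
Schlegel proved that a constructible subcategory of modules over a finitely generated algebra has indecomposables of arbitrarily large finite dimension as soon as it has infinitely many finite dimensional ones. We give a short proof, valid over every field, from linear algebra, Krull's intersection theorem and the Harada-Sai lemma. A small addition shows that infinitely many indecomposables of dimension at most $n$ force infinitely many of some dimension $d$ with $n<d\leq 2n$. This extends the inductive step of the second Brauer-Thrall conjecture for constructible subcategories from uncountable to arbitrary fields.
\end{abstract}
\maketitle

\section*{Introduction}

By Roiter's solution of the first Brauer-Thrall conjecture \cite{Roiter}, a finite dimensional algebra of infinite representation type has indecomposable modules of arbitrarily large finite dimension. Schlegel \cite[Theorem A]{Schlegel} carried this over to the constructible subcategories of the module category $\Mod A$ of a finitely generated algebra. The purpose of this work is an elementary proof of his theorem.

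\medskip
\noindent\textbf{Theorem A} (Theorem \ref{bt1}) \textit{For a finitely generated algebra $A$ over an arbitrary field, every constructible subcategory of $\Mod A$ of infinite type is of unbounded type.}
\medskip

Here a \emph{constructible} subcategory $\cX\subseteq\Mod A$ is the full subcategory on which some finitely presented functor $\Mod A\to\Ab$ vanishes. We write $\fin\cX$ for its finite dimensional modules and $\ind\cX$ for the indecomposables in $\fin\cX$, taken up to isomorphism. Then $\cX$ has \emph{infinite type} if $\ind\cX$ is infinite, and \emph{unbounded type} if infinitely many dimensions occur in $\ind\cX$. It has \emph{strongly unbounded type} if infinitely many dimensions each occur infinitely often.

The proof in \cite{Schlegel} starts from a curve in the scheme of modules that meets infinitely many orbits. This curve is constructed, by means of quotient stacks, in an appendix by Fernandez Herrero. The Ziegler spectra of $A$ and of a Dedekind domain then produce a generic module, which controls the direct summands of the modules on the infinitesimal neighbourhoods of a point of the curve. Finally, the Harada-Sai lemma shows that these summands become large.

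We keep two of these ideas: infinitesimal neighbourhoods in a family, and the Harada-Sai lemma. The simplification comes from asking much less of the family. It only has to provide a single non-split epimorphism, and for this no curve, orbit geometry, purity or generic module is needed. There are three steps.

\begin{itemize}
\item \textbf{Removing indecomposables.} Constructibility is a condition on three matrices over $A$. The absence of a given direct summand is such a condition, so finitely many indecomposables can always be removed from $\cX$.
\item \textbf{Non-split epimorphisms.} In each dimension, almost every module in $\cX$ is a non-split quotient of a module in $\fin\cX$. Indeed, after inverting one function, the infinitesimal neighbourhoods in a family lie in $\cX$. By Krull's theorem they cannot all split.
\item \textbf{Iteration.} If the dimensions in $\ind\cX$ are bounded, then the second step has finitely many indecomposable exceptions. We remove them and repeat. By the Harada-Sai lemma nothing is left after finitely many rounds.
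\end{itemize}

The last step is the successive removal of splitting projectives, which underlies the preprojective partitions of Auslander and Smal{\o} \cite{AS} and has its origin in Roiter's induction \cite{Roiter}. The first two steps make this classical scheme available for constructible subcategories. No result of \cite{Schlegel} is used.

For a finite dimensional algebra, Smal{\o} \cite{Smalo} showed that one infinite family of indecomposables of equal dimension implies strongly unbounded type. This is known as the inductive step of the second Brauer-Thrall conjecture. For constructible subcategories it is proven over uncountable fields in \cite[Corollary 3.13]{Schlegel}, and the countable case is left open in \cite[Remark 3.14]{Schlegel}. One further observation settles it, with an explicit bound.

\medskip
\noindent\textbf{Theorem B} (Theorem \ref{double}, Corollary \ref{strong}) \textit{Let $A$ be a finitely generated algebra over an arbitrary field and $\cX\subseteq\Mod A$ constructible. If $\ind\cX$ has infinitely many members of dimension at most $n$, then it has infinitely many of some dimension $d$ with $n<d\leq 2n$. In particular, $\cX$ is then of strongly unbounded type.}

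\section{Preliminaries}

Throughout, $k$ is a field and $A$ is a $k$-algebra with generators $a_1,\dots,a_\ell$. Modules are left modules and dimensions are taken over $k$. ``Almost all'' means all but finitely many up to isomorphism. A finite dimensional module is a finite direct sum of indecomposables, and these have local endomorphism rings.

\subsection{Finitely presented functors}
A functor $F\colon\Mod A\to\Ab$ is \emph{finitely presented} if it is isomorphic to the cokernel of
\[
\Hom_A(g,-)\colon\Hom_A(V,-)\longrightarrow\Hom_A(U,-)
\]
for a morphism $g\colon U\to V$ of finitely presented modules. Such functors are additive, and a direct sum of two of them is again finitely presented. So a constructible subcategory is closed under direct summands, and a finite intersection of constructible subcategories is constructible.

\subsection{Two classical results}
We rely on the following textbook statements.

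\begin{thm*}[Krull, see {\cite[Theorem 10.17]{AM}}]
Let $R$ be a commutative noetherian ring, $\fm\subseteq R$ an ideal and $N$ a finitely generated $R$-module. Each element of $\bigcap_{i>0}\fm^iN$ is annihilated by an element of $1+\fm$.
\end{thm*}

\begin{lem*}[Harada-Sai \cite{HS}, see also {\cite[Section VI.1]{ARS}}]
A composition of $2^n-1$ non-isomorphisms between indecomposable modules of length at most $n$ is zero.
\end{lem*}

\section{Constructible Subcategories}

For an $A$-module $X$, a $p\times q$ matrix $P$ over $A$ defines a $k$-linear map $P_X\colon X^q\to X^p$. The first lemma is a form of the well-known description of finitely presented functors by pairs of pp formulas, see \cite{Prest}.

\begin{lem}\label{matrix}
A full subcategory $\cX\subseteq\Mod A$ is constructible if and only if there are finite matrices $P,L,Q$ over $A$, of compatible sizes, such that $\cX$ consists of the modules $X$ with
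\begin{equation}\label{cond}
L_X(\ker P_X)\subseteq\im Q_X.
\end{equation}
\end{lem}

\begin{proof}
Let $\cX$ be defined by $g\colon U\to V$ as in Section 1.1. Finite presentations of $U$ and $V$ give matrices $P$ and $T$ with $\Hom_A(U,X)=\ker P_X$ and $\Hom_A(V,X)=\ker T_X$. Writing $g$ in terms of the generators gives a matrix $G$ such that $\Hom_A(g,X)$ is the restriction of $G_X$. Thus $X\in\cX$ if and only if for every $x\in\ker P_X$ there is $y$ with $x=Gy$ and $0=Ty$. This is \eqref{cond} with $L=\binom{1}{0}$ and $Q=\binom{G}{T}$.

Conversely, given $P,L,Q$, let $U$ be generated by a tuple $u$ with relations $Pu=0$, and let $V$ be generated by tuples $u,v$ with relations $Pu=0$ and $Lu=Qv$. For $g\colon U\to V$, $u\mapsto u$, the map $\Hom_A(g,X)$ is onto precisely when \eqref{cond} holds.
\end{proof}

For finite dimensional algebras the next lemma follows from the existence of almost split morphisms. In general it is obtained from the Ziegler spectrum in the proof of \cite[Lemma 3.10]{Schlegel}. We write down the matrices directly.

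\begin{lem}\label{remove}
Let $\cX\subseteq\Mod A$ be constructible and $\mathcal F\subseteq\ind\cX$ finite. There is a constructible subcategory $\cY\subseteq\Mod A$ with $\ind\cY=\ind\cX\setminus\mathcal F$.
\end{lem}

\begin{proof}
Let $Y\in\mathcal F$. We find a condition \eqref{cond} that holds for a finite dimensional module $X$ if and only if $Y$ is not isomorphic to a direct summand of $X$. Intersecting $\cX$ with the resulting finitely many constructible subcategories gives $\cY$.

Write $Y=k^e$ with $a_j$ acting by $y_j\in M_e(k)$. The non-units of the local ring $\End_A(Y)$ form a subspace of $M_e(k)$ that does not contain $1$. As the trace form is non-degenerate, there is $c\in M_e(k)$ with $\tr(c)=1$ and $\tr(hc)=0$ for all these non-units $h$. For $u,w_1,\dots,w_\ell\in\Hom_k(Y,X)=X^e$ put
\[
P_X(u)=(a_ju-uy_j)_j,\qquad L_X(u)=uc,\qquad Q_X((w_j)_j)=\sum_j(a_jw_j-w_jy_j).
\]
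These maps are given by matrices over $A$ that do not depend on $X$, and we have $\ker P_X=\Hom_A(Y,X)$.

If $X$ is finite dimensional, then $(v,w)\mapsto\tr(vw)$ is a perfect pairing between $\Hom_k(X,Y)$ and $\Hom_k(Y,X)$. The identity
\[
\tr\bigl(v(a_jw-wy_j)\bigr)=\tr\bigl((va_j-y_jv)w\bigr)
\]
shows that the orthogonal of $\im Q_X$ is $\Hom_A(X,Y)$. So \eqref{cond} says that $\tr(vuc)=0$ for all $A$-linear maps $u\colon Y\to X$ and $v\colon X\to Y$. If $Y$ is a direct summand of $X$, this fails because we can have $vu=1$. Otherwise it holds because every $vu$ is a non-unit.
\end{proof}

\section{Brauer-Thrall I}

Fix a constructible subcategory $\cX\subseteq\Mod A$ and matrices $P,L,Q$ as in Lemma \ref{matrix}. Consider $d$-dimensional modules $X_s\in\cX$ indexed by an infinite set $S$, and given by algebra homomorphisms $\rho_s\colon A\to M_d(k)$. Together they form a homomorphism
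\[
\rho\colon A\longrightarrow M_d(k^S),\qquad \rho(a)(s)=\rho_s(a),
\]
where $k^S$ is the algebra of all functions $S\to k$. Suppose that a subalgebra $R\subseteq k^S$ contains the entries of all $\rho(a)$. Then $\rho$ makes $(R/J)^d$ an $A$-module for every ideal $J\subseteq R$. For $\fm_s=\{f\in R\mid f(s)=0\}$ we recover $(R/\fm_s)^d=X_s$.

The following lemma is an explicit instance of generic freeness. The modules $(R/\fm_s^i)^d$ that it provides take the place of the tubes in \cite[Proposition 3.7]{Schlegel}.

\begin{lem}\label{family}
After replacing $S$ by an infinite subset, there is a finitely generated subalgebra $R\subseteq k^S$ with $\rho(A)\subseteq M_d(R)$ such that
\begin{itemize}
\item[(1)] every non-zero function in $R$ has only finitely many zeros, and
\item[(2)] $(R/J)^d\in\cX$ for every ideal $J\subseteq R$.
\end{itemize}
\end{lem}

\begin{proof}
Start with the algebra $R$ generated by the entries of $\rho(a_1),\dots,\rho(a_\ell)$. It is noetherian, so among the ideals $I(T)=\{f\in R\mid f|_T=0\}$ with $T\subseteq S$ infinite there is a maximal one, say $I(T)$. By maximality, a function in $R$ with infinitely many zeros in $T$ vanishes on $T$. Replace $S$ by $T$ and $R$ by $R/I(T)$. Now (1) holds, and in particular $R$ is a domain.

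Let $\bar P,\bar L,\bar Q$ be the block matrices over $R$ obtained by applying $\rho$ to the entries of $P,L,Q$. By linear algebra, there are matrices $P',Q'$ over the fraction field of $R$ with
\[
\bar PP'\bar P=\bar P\qquad\text{and}\qquad\bar QQ'\bar Q=\bar Q.
\]
Let $0\neq f\in R$ be a common denominator of their entries. Delete the finitely many zeros of $f$ from $S$ and replace $R$ by $R[f^{-1}]$. Then (1) still holds, and $P',Q'$ are matrices over $R$.

Let $X=(R/J)^d$. By the two identities, $\ker P_X$ is the image of $1-P'\bar P$ and $\im Q_X$ is the kernel of $1-\bar QQ'$, both acting on columns over $R/J$. Hence $X\in\cX$ if and only if the matrix
\[
D=(1-\bar QQ')\,\bar L\,(1-P'\bar P)
\]
vanishes modulo $J$. Taking $J=\fm_s$ gives $D(s)=0$ for all $s\in S$. Thus $D=0$, and (2) follows.
\end{proof}

The next argument is of a kind familiar from the lifting of homomorphisms modulo powers of an ideal, compare \cite{Guralnick}.

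\begin{lem}\label{nonsplit}
Let $S$ and $R$ be as in Lemma \ref{family}, and suppose that the modules $X_s$ are pairwise non-isomorphic. For every $s\in S$ there is $i>0$ such that the projection $(R/\fm_s^i)^d\to X_s$ does not split over $A$.
\end{lem}

\begin{proof}
Put $\fm=\fm_s$, consider the $R$-linear map
\[
\delta\colon M_d(R)\longrightarrow M_d(R)^\ell,\qquad W\mapsto\bigl(\rho(a_j)W-W\rho_s(a_j)\bigr)_j,
\]
and let $N=M_d(R)^\ell/\delta(M_d(\fm))$. Suppose that all the projections split. An $A$-linear section $k^d\to(R/\fm^i)^d$ is represented by a matrix $1+V_i$ with $V_i\in M_d(\fm)$ and $\delta(1+V_i)\equiv0$ modulo $\fm^i$. So the class of $\delta(1)$ lies in $\fm^iN$ for every $i$.

By Krull's theorem there are $f\in1+\fm$ and $V\in M_d(\fm)$ with $f\delta(1)=\delta(V)$. The matrix $W=f\cdot1-V$ satisfies $\delta(W)=0$ and $W(s)=1$. Thus $\det W\neq0$, and by Lemma \ref{family} (1) the matrix $W(t)$ is invertible for some $t\neq s$. Evaluating $\delta(W)=0$ at $t$ shows that $W(t)\colon X_s\to X_t$ is an isomorphism of $A$-modules, a contradiction.
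\end{proof}

\begin{prop}\label{epi}
For each $d$, almost all $d$-dimensional modules $X\in\cX$ admit a non-split epimorphism $E\to X$ with $E\in\fin\cX$.
\end{prop}

\begin{proof}
Otherwise, apply Lemmas \ref{family} and \ref{nonsplit} to an infinite family of pairwise non-isomorphic exceptions $X_s$. This yields a non-split epimorphism $E=(R/\fm_s^i)^d\to X_s$ with $E\in\cX$. Since $R$ is noetherian and $R/\fm_s=k$, the module $E$ is finite dimensional. So $X_s$ is not an exception.
\end{proof}

\begin{thm}\label{bt1}
Every constructible subcategory $\cX\subseteq\Mod A$ of infinite type is of unbounded type.
\end{thm}

\begin{proof}
Suppose that all modules in $\cI=\ind\cX$ have dimension at most $n$, where $n\geq1$. We show that $\cI$ is finite. Put $\cI_0=\cI$. For $r>0$ let $\cI_r$ consist of those $X\in\cI$ that are the sum of the images of compositions
\[
Z_0\longrightarrow Z_1\longrightarrow\dots\longrightarrow Z_r=X
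\]
of $r$ non-isomorphisms between modules in $\cI$. By the Harada-Sai lemma $\cI_{2^n-1}$ is empty. It therefore suffices to prove by induction that $\cI\setminus\cI_r$ is finite for all $r$.

This is clear for $r=0$. If it holds for $r$, then Lemma \ref{remove} gives a constructible subcategory $\cY$ with $\ind\cY=\cI_r$. Apply Proposition \ref{epi} to $\cY$ and $d=1,\dots,n$. For almost all $X\in\cI_r$ we obtain a non-split epimorphism
\[
E_1\oplus\dots\oplus E_p\longrightarrow X\qquad\text{with }E_1,\dots,E_p\in\cI_r.
\]
The images of the components $E_j\to X$ sum to $X$. No component is an isomorphism, since its inverse would give a section. As each $E_j$ lies in $\cI_r$, it follows that $X\in\cI_{r+1}$. Hence $\cI\setminus\cI_{r+1}$ is finite.
\end{proof}

\begin{rem}
It matters that $\cX$ is given by finitely many conditions, so that one denominator suffices in Lemma \ref{family}. For $k$ algebraically closed, consider the $k[x]$-modules on which $\ker(x-\lambda)^2=\ker(x-\lambda)$ for all $\lambda\in k$. They form an intersection of infinitely many constructible subcategories. Its finite dimensional indecomposables are the infinitely many modules of dimension one.
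\end{rem}

\section{Brauer-Thrall II}

Infinite type alone does not imply strongly unbounded type, as the finite dimensional representations of $\mathfrak{sl}_2(\mathbb C)$ show \cite[Example 4.1]{Schlegel}. The inductive step, however, only requires a bound on the dimension of $E$ in Proposition \ref{epi}. We get one from the classical relation between first order deformations and self-extensions, see \cite{Gabriel}. Families of modules, Krull's theorem and a first order splitting argument are also used in \cite{CCWX}, for a different problem.

\begin{prop}\label{self}
Let $\cX\subseteq\Mod A$ be constructible. For each $d$, almost all $d$-dimensional modules $X\in\cX$ admit a non-split exact sequence $0\to X\to E\to X\to0$ with $E\in\cX$.
\end{prop}

\begin{proof}
Otherwise, apply Lemma \ref{family} to an infinite family of pairwise non-isomorphic exceptions. Fix $s\in S$ and take $i$ as in Lemma \ref{nonsplit}. Among the ideals $J$ with $\fm_s^i\subseteq J\subseteq\fm_s$ such that $(R/J)^d\to X_s$ does not split, choose a maximal one. Put $B=R/J$ and $\fn=\fm_s/J$, so that $B=k\oplus\fn$. The ideal $\fn$ is non-zero and nilpotent. Hence there is $0\neq\varepsilon\in\fn$ with $\varepsilon\fn=0$, and $k\varepsilon$ is an ideal of $B$.

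By the maximality of $J$, the projection $(B/k\varepsilon)^d\to X_s$ has an $A$-linear section. Lift it to a matrix $W\in1+M_d(\fn)$. Then $W$ is invertible, and in $M_d(B)$ we have
\[
W^{-1}\rho(a)W=\rho_s(a)+\varepsilon\,\eta(a)\qquad\text{with }\eta(a)\in M_d(k)
\]
for all $a\in A$. The change of basis by $W$ does not affect the projection $B^d\to X_s$, so we may assume that $A$ acts on $B^d$ by these matrices. Choose a subspace $H$ with $\fn=k\varepsilon\oplus H$. Since $\varepsilon^2=0$ and $\varepsilon H=0$, the decomposition
\[
B^d=E\oplus H^d\qquad\text{with }E=(k\oplus k\varepsilon)^d
\]
is one of $A$-modules. Now $B^d\in\cX$ gives $E\in\cX$. The projection restricts to an epimorphism $E\to X_s$ with kernel $(k\varepsilon)^d\cong X_s$. It does not split, because $B^d\to X_s$ does not. So $X_s$ is not an exception.
\end{proof}

\begin{thm}\label{double}
Let $\cX\subseteq\Mod A$ be constructible. If $\ind\cX$ has infinitely many members of dimension at most $n$, then it has infinitely many of some dimension $d$ with $n<d\leq2n$.
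\end{thm}

\begin{proof}
Suppose that only finitely many $X\in\ind\cX$ satisfy $n<\dim X\leq2n$. By Lemma \ref{remove} we may assume that there are none. Let $\cI$ be the set of modules in $\ind\cX$ of dimension at most $n$, and define $\cI_r\subseteq\cI$ as in the proof of Theorem \ref{bt1}.

If $\cI\setminus\cI_r$ is finite, remove it from $\cX$ by Lemma \ref{remove} to obtain $\cY$. By Proposition \ref{self}, almost all $X\in\cI_r$ admit a non-split epimorphism $E\to X$ with $E\in\cY$ and $\dim E\leq2n$. Every indecomposable module in $\cY$ of dimension at most $2n$ belongs to $\cI_r$. This applies to the summands of $E$, so $X\in\cI_{r+1}$ as before. By induction $\cI\setminus\cI_r$ is finite for all $r$. Since $\cI_{2^n-1}$ is empty, $\cI$ is finite, contrary to the hypothesis.
\end{proof}

The bound $2n$ is optimal. For $k$ infinite, the algebra $M_n(k[x])$ has infinitely many simple modules of dimension $n$, and the dimension of each of its finite dimensional modules is a multiple of $n$.

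\begin{coro}\label{strong}
A constructible subcategory $\cX\subseteq\Mod A$ that contains infinitely many non-isomorphic modules of one finite dimension is of strongly unbounded type.
\end{coro}

\begin{proof}
Let $n$ be this dimension. Finitely many indecomposables have only finitely many direct sums of dimension $n$, so $\ind\cX$ has infinitely many members of dimension at most $n$. Now apply Theorem \ref{double} to $n,2n,4n,\dots$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal{\o}, \emph{Representation Theory of Artin Algebras}, Cambridge Stud. Adv. Math. 36, Cambridge University Press, 1995.

\bibitem{AS} M. Auslander and S. O. Smal{\o}, \emph{Preprojective modules over Artin algebras}, J. Algebra \textbf{66} (1980), 61--122.

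\bibitem{CCWX} L. Chen, Z. Chen, Y. Wen and W. Xia, \emph{Composition factors and finite representation type}, arXiv:2610.38813 (2026).

\bibitem{Gabriel} P. Gabriel, \emph{Finite representation type is open}, in: Representations of Algebras, Lecture Notes in Math. 488, Springer, 1975, 132--155.

\bibitem{Guralnick} R. M. Guralnick, \emph{Lifting homomorphisms of modules}, Illinois J. Math. \textbf{29} (1985), no.~1.

\bibitem{HS} M. Harada and Y. Sai, \emph{On categories of indecomposable modules I}, Osaka J. Math. \textbf{7} (1970), 323--344.

\bibitem{Prest} M. Prest, \emph{Purity, Spectra and Localisation}, Encyclopedia Math. Appl. 121, Cambridge University Press, 2009.

\bibitem{Roiter} A. V. Roiter, \emph{Unbounded dimensionality of indecomposable representations of an algebra with an infinite number of indecomposable representations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{32} (1968), 1275--1282.

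\bibitem{Schlegel} K. Schlegel, \emph{Constructible subcategories and unbounded representation type}, with an appendix by A. Fernandez Herrero, arXiv:2507.22192 (2025).

\bibitem{Smalo} S. O. Smal{\o}, \emph{The inductive step of the second Brauer-Thrall conjecture}, Canad. J. Math. \textbf{32} (1980), 342--349.

\end{thebibliography}

\end{document}
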